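\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\setmin}{\smallsetminus}

\begin{document}

\title[A short proof of Fehm's theorem]{A short proof of Fehm's theorem\\ on subfields of ample fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fehm showed that a separable rational function on a curve with a simple
rational point over an ample field $K$ takes $|K|$ many values outside any
proper subfield. We derive this from the definition of an ample field and one
identity between three field elements. The proof needs no covering lemma for
vector spaces, no power series and no model theory, and it has no case
distinctions.
\end{abstract}

\maketitle

\section*{Introduction}

A field $K$ is {\em ample}, or {\em large}, if the set of $K$-rational points
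of each smooth curve over $K$ is either empty or infinite. Pop introduced these
fields in \cite{Pop96}, and later showed that `infinite' can be replaced by
`of cardinality $|K|$', see \cite[Proposition 3.3]{Har09}. The purpose of this
note is to simplify the proof of the following refinement, due to Fehm
\cite[Theorem 1]{Feh10}.

\begin{Theorem}\label{main}
Suppose that $C$ is a curve over an ample field $K$ and has a simple
$K$-rational point. If $\varphi$ is a separable dominant $K$-rational map from
$C$ to an affine $K$-curve $C'\subseteq\mathbb{A}^n$, and $K_0$ is any proper
subfield of $K$, then
$$
 |\varphi(C(K))\setmin\mathbb{A}^n(K_0)|=|K|.
$$
\end{Theorem}

Fehm's proof, like Pop's, starts from a trick of Koenigsmann \cite{Koe02}.
If $X$ is the set of values of a separable coordinate of $\varphi$, and $a$ is
its value at an unramified rational point, then each element of $K$ is a
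quotient $(x-a)/(y-a)$ with $x,y\in X$. The difficulty is that $x$ or $y$ may
lie in $K_0$. Fehm sorts the quotients into four types, obtains a covering of
$K$ by one-dimensional $K_0$-subspaces, and bounds the size of such a covering
from below. This yields only $|K_0|$ many values outside $K_0$, and only if
$a\in K_0$. Each of the two restrictions is then removed by a further argument.

The simplest earlier proof known to us is that of Walsberg
\cite[Proposition B and \S5]{Wal22}, who obtains the quotients from the
\'etale-open topology of \cite{JTWY24}. He keeps the covering argument, proves
Pop's theorem first, and distinguishes cases according to whether $|K_0|<|K|$
and whether $X$ meets $K_0$. Kwon \cite{Kwo24} treats finitely many subfields
at once, by means of saturated ultrapowers, Neumann's lemma on coverings of
groups, and the fact that finitely generated fields are not ample.

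We avoid the difficulty by forcing both $x$ and $y$ out of $K_0$. For
$\theta\in K\setmin K_0$ and $u\neq0$, the elements $a+u$, $a+\theta u$,
$a+\theta^2u$ cannot all lie in $K_0$. Running Koenigsmann's trick with two such
triples in place of two elements shows that every element of $K^\times$ has the
form
$$
 \theta^k\,\frac{x-a}{y-a}
 \qquad\text{with } x,y\in X\setmin K_0 \text{ and } -2\leq k\leq 2,
$$
and the theorem follows by counting. Neither the size of $K_0$ nor the position
of $a$ plays a role, and Pop's theorem is not used.

Section~\ref{sec1} contains the complete proof. Our contribution is the count
just described (Lemma~\ref{count}). Its geometric input (Lemma~\ref{copies}) is
known: it is a case of \cite[Proposition 3.1]{Kwo24}, which Kwon attributes to
an argument in the proof of \cite[Theorem 3.1]{Pop14}. We include its proof,
which is the same for six elements as for two. Section~\ref{sec2}, on which
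Theorem~\ref{main} does not depend, adapts the count to the finite unions
considered by Kwon.

\section*{Notation}

Curves are geometrically integral, and $\varphi(C(K))$ is the set of values of
$\varphi$ at those points of $C(K)$ where it is defined. For $S\subseteq K$ we
write $a+tS=\{a+ts: s\in S\}$. Results in \cite{Feh10}, \cite{Wal22} and
\cite{Kwo24} are numbered as in the arXiv versions.

We use the following textbook facts. A morphism $f$ from a smooth curve to
$\mathbb{A}^1$ is \'etale wherever $df$ does not vanish
\cite[17.11.2]{EGA}. \'Etale morphisms of finite type are smooth, have finite
fibers, and are stable under products and base change \cite[Tag 02GH]{Stacks}.
A connected $K$-scheme with a $K$-rational point is geometrically connected
\cite[Tag 04KV]{Stacks}.

\section{Values outside a subfield}\label{sec1}

The first lemma involves no geometry.

\begin{Lemma}\label{count}
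Let $K$ be an infinite field, $X\subseteq K$ and $a\in K$. Assume:
\begin{equation}\tag{$*$}\label{star}
 \text{For each finite $S\subseteq K$ there is $t\in K^\times$ with
 $a+tS\subseteq X$.}
\end{equation}
Then $|X\setmin K_0|=|K|$ whenever $K_0$ is a proper subfield of $K$.
\end{Lemma}

\begin{proof}
Put $B=X\setmin K_0$ and fix $\theta\in K\setmin K_0$, so $\theta\neq0,1$.
For each $u\in K^\times$, at least one of $a+u$, $a+\theta u$, $a+\theta^2u$
lies outside $K_0$, because
$$
 \frac{(a+\theta^2u)-(a+\theta u)}{(a+\theta u)-(a+u)}=\theta.
$$
Given $c\in K^\times$, choose $t$ as in \eqref{star} for
$S=\{1,\theta,\theta^2,c,\theta c,\theta^2c\}$. Taking $u=ct$ and $u=t$ above,
we find $i,j\in\{0,1,2\}$ such that $x=a+\theta^ict$ and $y=a+\theta^jt$ both
belong to $B$. Then $y\neq a$ and
$$
 c=\theta^{j-i}\,\frac{x-a}{y-a}.
$$
Thus $c$ is determined by $(j-i,x,y)$, and so $|K^\times|\leq 5\cdot|B|^2$.
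As $K$ is infinite, $B$ is infinite too, and $|K|\leq5\cdot|B|^2=|B|\leq|K|$.
\end{proof}

The second lemma, which follows Pop and Kwon, supplies the hypothesis.

\begin{Lemma}\label{copies}
Let $U$ be a smooth curve over an ample field $K$, let
$f:U\rightarrow\mathbb{A}^1$ be an \'etale $K$-morphism, and let $P\in U(K)$.
Then \eqref{star} holds for $X=f(U(K))$ and $a=f(P)$.
\end{Lemma}

\begin{proof}
Write $S=\{s_1,\dots,s_m\}$ and consider the closed subscheme
$$
 W=\{(t,P_1,\dots,P_m) : f(P_i)=a+ts_i \text{ for } i=1,\dots,m\}
$$
of $\mathbb{A}^1\times U^m$. The projection $t:W\rightarrow\mathbb{A}^1$ is the
base change of $f\times\dots\times f:U^m\rightarrow\mathbb{A}^m$ along
$t\mapsto(a+ts_i)_i$, so it is \'etale. Hence $W$ is smooth of pure dimension
one, and only finitely many of its points have $t=0$.

The connected component of $W$ through the rational point $(0,P,\dots,P)$ is
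smooth and geometrically connected, so it is a smooth curve. As $K$ is ample,
this curve has infinitely many $K$-rational points. Any of them with $t\neq0$
gives $a+tS\subseteq f(U(K))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The differentials of the coordinates $x_1,\dots,x_n$ span the one-dimensional
space $\Omega_{K(C')/K}$, so one of them is nonzero, say $dx_1$. Put
$f=x_1\circ\varphi$. Separability of $\varphi$ gives
$\Omega_{K(C)/K}=K(C)\otimes_{K(C')}\Omega_{K(C')/K}$, so $df\neq0$.
Therefore the smooth points of $C$ at which $\varphi$ is defined and $df$ does
not vanish form a cofinite open subset $U$, and $f:U\rightarrow\mathbb{A}^1$ is
\'etale.

By ampleness, the smooth locus of $C$ has infinitely many $K$-rational points.
So $K$ is infinite and $U(K)\neq\emptyset$, and Lemmas~\ref{copies} and
\ref{count} give $|f(U(K))\setmin K_0|=|K|$. Each element of
$f(U(K))\setmin K_0$ is the first coordinate of a point of
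$\varphi(C(K))\setmin\mathbb{A}^n(K_0)$. The latter set thus has at least $|K|$
elements, and it has no more because it lies in $K^n$.
\end{proof}

\section{Finite unions of subfields}\label{sec2}

The proof of Lemma~\ref{count} uses just one property of $K_0$: there is a
finite $T\subseteq K^\times$ such that $K_0$ contains no set $a+uT$ with
$u\neq0$. Finite unions of affine images of proper subfields share this
property. This leads to the following counterpart for curves of
\cite[Theorem 1.1]{Kwo24}, which concerns infinite diophantine subsets of
perfect ample fields. Like Kwon, we use Neumann's lemma \cite{Neu54}: no group
is a finite union of cosets of subgroups of infinite index.

\begin{Theorem}\label{unions}
Let $K$, $C$ and $\varphi$ be as in Theorem~\ref{main}, and let
$Y=\bigcup_{l=1}^r(\alpha_lK_l+\beta_l)$, where each $K_l$ is a proper subfield
of $K$, $\alpha_l\in K^\times$ and $\beta_l\in K$. Then
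$|\varphi(C(K))\setmin Y^n|=|K|$.
\end{Theorem}

\begin{proof}
Take $X=f(U(K))$ as in the proof of Theorem~\ref{main}, and $a\in X$. Then
\eqref{star} holds, and it is enough to show that $|X\setmin Y|=|K|$.

For $\alpha\in K^\times$, the additive subgroup $\alpha K_l$ has infinite index
in $K$: either it is finite, or $K/\alpha K_l$ is a nonzero vector space over
the infinite field $K_l$. The trivial subgroup also has infinite index. By
Neumann's lemma we can therefore choose, one after another, distinct
$s_0,\dots,s_{2r}\in K^\times$ with
$$
 s_k\notin s_i+(s_j-s_i)K_l\qquad\text{for all $i<j<k$ and all $l$.}
$$
Let $T=\{s_0,\dots,s_{2r}\}$. If $a+uT\subseteq Y$ for some $u\in K^\times$,
then three of its elements, with indices $i<j<k$, lie in the same
$\alpha_lK_l+\beta_l$. This gives $(s_k-s_i)/(s_j-s_i)\in K_l$, which we have
excluded.

Now let $c\in K^\times$ and apply \eqref{star} to $S=T\cup cT$. We get elements
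$x=a+s_ict$ and $y=a+s_jt$ of $X\setmin Y$, and $c=(s_j/s_i)(x-a)/(y-a)$.
Hence $|K^\times|\leq(2r+1)^2\cdot|X\setmin Y|^2$, and $|X\setmin Y|=|K|$
follows as before.
\end{proof}

\end{document}
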